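\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\db}{\overline\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of Theorem B with bounds,\\
with applications to linear tame extension operators}
\author{Claude}
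\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and results}

Let $V$ be a closed complex submanifold of a Stein manifold $X$. By Cartan's
Theorem~B the sequence of Fr\'echet spaces
\[
0\to\Gamma(X,J_V)\to H(X)\stackrel{R}{\to}H(V)\to0
\]
is exact, where $H$ denotes holomorphic functions and $R$ is restriction. One
would like to know when $R$ has a continuous linear right inverse, and what
estimates that inverse can satisfy. Mityagin and Khenkin \cite{MK} built such
inverses by extending the elements of a basis of $H(V)$ with controlled growth.
The control came from a variant of H\"ormander's Theorem~B with bounds
\cite[Theorem~7.6.10]{H}, for a sheaf with finitely many global generators.

The main theorem of Schmitt's dissertation \cite[Satz~6.1]{S} needs no such
generators. It solves the coboundary equation in any coherent subsheaf of
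$\cO^p$, with constants that do not depend on the plurisubharmonic weight. We
give a short proof of a stronger statement.

Throughout, $\Omega$ is a Stein manifold with a K\"ahler form $\omega$ and
volume form $dV$, and $\cF\subset\cO^p$ is a locally finitely generated
subsheaf of $\cO$-modules. We fix a countable covering $\cU=(U_i)_{i\in I}$ by
relatively compact Stein open sets, each of which meets at most $M$ members of
the covering. For $\alpha=(i_0,\dots,i_\sigma)$ put
$U_\alpha=U_{i_0}\cap\dots\cap U_{i_\sigma}$. Only multi-indices with
$U_\alpha\neq\emptyset$ are considered, cochains are alternating, and $\delta$
is the coboundary operator. The space $\Gamma(U,\cF)$ has its usual Fr\'echet
topology, that of locally uniform convergence.

\begin{theorem}\label{main}
Let $\sigma\ge1$, and let a bounded set $W_\alpha\subset\Gamma(U_\alpha,\cF)$ be
given for each $\alpha\in I^{\sigma+1}$. There are constants $C_{\beta,K}$, for
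$\beta\in I^\sigma$ and compact $K\subset U_\beta$, with the following property.
If $\ph\ge0$ is plurisubharmonic on $\Omega$ and $c\in C^\sigma(\cU,\cF)$
satisfies
\begin{equation}\label{data}
\delta c=0,\qquad e^{-\inf_{U_\alpha}\ph}\,c_\alpha\in W_\alpha
\quad\text{for all }\alpha,
\end{equation}
then $c=\delta c'$ for a cochain $c'\in C^{\sigma-1}(\cU,\cF)$ with
\[
\int_K|c'_\beta|^2e^{-2\ph}\,dV\le C_{\beta,K}\qquad\text{for all }\beta,K.
\]
\end{theorem}

No condition is put on the oscillation of $\ph$. Under Schmitt's condition, his
theorem follows in a few lines.

\begin{theorem}\label{schmitt}
Let $\sigma\ge1$ and $m\in\N$. On each $\Gamma(U_\alpha,\cF)$ fix seminorms
$(|\cdot|_{\alpha,n})_{n\in\N}$ defining the topology. There are constants
$0<D_\beta\le1$, $\beta\in I^\sigma$, with the following property. Let
$\gamma\ge1$ and let $\ph\ge0$ be plurisubharmonic on $\Omega$ with
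$\sup_{U_i}\ph\le\gamma\inf_{U_i}\ph$ for all $i$. Then every cocycle
$c\in C^\sigma(\cU,\cF)$ for which the right side below is finite has a
solution $c'\in C^{\sigma-1}(\cU,\cF)$ of $\delta c'=c$ with
\begin{equation}\label{sum}
\sum_{\beta\in I^\sigma}D_\beta\Big(\sup_{U_\beta}e^{-\gamma\ph}\Big)
|c'_\beta|_{\beta,m}\le
\sum_{\alpha\in I^{\sigma+1}}\Big(\sup_{U_\alpha}e^{-\ph}\Big)
\sup_n|c_\alpha|_{\alpha,n}.
\end{equation}
\end{theorem}

Satz~6.1 of \cite{S} is the weaker assertion with $\gamma^M$ in place of
$\gamma$ on the left of \eqref{sum}.

We know of no proof other than the one in Chapters 2--6 of \cite{S}. There
$\cF$ is resolved by spaces of $\ell^1$-valued holomorphic functions. The
resolution is shown to be exact with estimates, which takes the longest chapter
of the dissertation, and systems of constants are then carried through a
diagram chase. Two observations make this work unnecessary.

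First, all pairs $(\ph,c)$ satisfying \eqref{data} can be assembled into a
single cocycle whose entries are families of functions. Any one primitive of
that cocycle supplies all the constants $C_{\beta,K}$. So only a qualitative
vanishing statement has to be proved.

Second, the two halves of the diagram chase can take place in different spaces.
Division by generators involves only vectors with finitely many nonzero
entries, for which exactness is classical. Infinite vectors appear only when
$\delta$ is inverted, and at that stage it is enough to have a complex. We never
need the completed resolution to be exact.

The descending induction on $\sigma$ is the one used in \cite{H} and \cite{S}.
The device of rescaling countably many generators to make them summable is also
in \cite{S}. Resolutions by Banach space valued functions were studied by
Leiterer \cite{Lei} and by Lempert and Patyi \cite{LP}. We use no result of
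\cite{S}, \cite{Lei} or \cite{LP}. Apart from standard sheaf theory, the inputs
are the $L^2$ estimate for $\db$, the theorems of Oka and Cartan, and the
lifting of compact sets in Fr\'echet spaces.

Sections 2--4 contain the complete proof of Theorems \ref{main} and
\ref{schmitt}. The remaining sections treat the two applications announced in
\cite[Satz~1.3 and 1.4]{S}. These turn out not to need cohomology with bounds.

\begin{theorem}\label{ext}
Let $V\subset\C^N$ be a closed complex submanifold. Let $\ph_1$ be a locally
bounded function and $\ph_2$ a continuous plurisubharmonic function on $\C^N$.
There are constants $C_{K,\eps}$ with the following property. If $t\ge0$,
$f\in H(V)$ and $\log|f|\le\ph_1+t\ph_2$ on $V$, then $f$ has an entire
extension $F$ such that
\[
|F|\le C_{K,\eps}\,e^{t(\ph_2+\eps)}\quad\text{on }K
\]
for every compact $K\subset\C^N$ and every $\eps>0$.
\end{theorem}

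For $\ph_1,\ph_2>0$ and $\gamma>1$, the choice $\eps=(\gamma-1)\min_K\ph_2$
gives \cite[Satz~1.3]{S}.

An operator $T$ between Fr\'echet spaces with fixed increasing sequences of
seminorms is \emph{linear tame} if $\|Tx\|_n\le C_n\|x\|_{an+b}$ for some
integers $a\ge1$, $b\ge0$. It is \emph{tame} if one can take $a=1$. For
isomorphisms the same is required of the inverse. For $0\le t_k\nearrow\infty$,
the space $\Lambda_\infty(t_k)$ consists of the sequences with
$\|x\|_n=\sum_k|x_k|e^{nt_k}<\infty$ for all $n$. In the next theorem $H(\C^N)$
and $H(V)$ are graded by the suprema over $\{|z|\le e^n\}$; polydiscs give
tamely equivalent gradings. For compact $K$ let $S(z,K)$ be the supremum of
$u(z)$ over all plurisubharmonic $u$ on $\C^N$ with $u\le0$ on $K$ and
$u\le\log(1+|z|)+C_u$.

\begin{theorem}\label{alg}
Let $V\subset\C^N$ be a connected closed submanifold of dimension $d\ge1$,
translated so that $0\in V$. The following are equivalent.
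\begin{enumerate}
\item[1)] $R:H(\C^N)\to H(V)$ has a linear tame right inverse.
\item[2)] $H(V)$ is linear tamely isomorphic to a nuclear graded Fr\'echet space
in which $|x|_n^2\le C_n|x|_{n-1}|x|_{n+1}$ for $n\ge2$, and the quotient
seminorms induced by $R$ are linear tamely equivalent to the grading of $H(V)$.
\item[3)] $S(\cdot,K)$ is locally bounded on $V$ for some compact $K\subset V$.
\item[4)] There are integers $a\ge1$, $b\ge0$ such that, for every
plurisubharmonic $u$ on $V$, the function
$m_u(r)=\sup\{u(z):z\in V,\ |z|<e^r\}$ satisfies
\[
m_u(\theta r_1+(1-\theta)r_2)\le\theta m_u(ar_1+b)+(1-\theta)m_u(ar_2+b)
\qquad(r_1,r_2\ge0,\ 0\le\theta\le1).
\]
\item[5)] $H(V)$ is linear tamely isomorphic to $\Lambda_\infty(k^{1/d})$.
\item[6)] $H(V)$ is linear tamely isomorphic to $H(\C^d)$.
\item[7)] $H(V)$ has a basis $(f_k)$ such that, for some $a,b$, one has
$\|f_k\|_n\le C_ne^{(an+b)k^{1/d}}$ and
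$|x_k|\le C_n\|f\|_{an+b}\,e^{-nk^{1/d}}$ whenever $f=\sum x_kf_k$.
\item[8)] $V$ is algebraic.
\end{enumerate}
In 5) one may equally allow any space $\Lambda_\infty(t_k)$.
\end{theorem}

The equivalence of 3) and 8) is due to Sadullaev \cite{Sad}, and that of 1) and
8) to Aytuna \cite{A}. Schmitt used his Theorem~B to prove 5)$\Rightarrow$1).
Tame isomorphisms for more general Stein manifolds were later studied by Aytuna
and Sadullaev \cite{AS}.

\section{$\db$-solutions with estimates and Theorem B with bounds for $\cO$}

We use H\"ormander's $L^2$ estimate in the form given by Demailly
\cite[Th\'eor\`eme~5.1]{D}, applied to forms of top holomorphic degree with
values in the anticanonical bundle.

\begin{theorem}[H\"ormander, Demailly]\label{L2}
Let $X$ be a Stein manifold with a K\"ahler form $\omega$, and let $\chi$ be a
smooth function with $i\partial\db\chi+\mathrm{Ric}(\omega)\ge\omega$. Let
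$\kappa\ge0$ be plurisubharmonic and $q\ge1$. For each $\db$-closed $(0,q)$-form
$f$ with $\int_X|f|^2e^{-\kappa-\chi}dV\le1$ there is a $(0,q-1)$-form $u$ with
$\db u=f$ and $\int_X|u|^2e^{-\kappa-\chi}dV\le1$.
\end{theorem}

Such a $\chi$ exists and can be taken larger than any given locally bounded
function: compose a smooth strictly plurisubharmonic exhaustion with a convex
function that increases fast enough.

Fix an arbitrary set $\Xi$ and plurisubharmonic functions $\ph_\xi\ge0$ on
$\Omega$, $\xi\in\Xi$. They will be specified in the proof of
Theorem~\ref{main}. For a family $f=(f_{\xi j})_{\xi\in\Xi,\,j\in\N}$ of
functions or forms put
\[
\|f\|_K=\sup_{\xi,j}\Big(\int_K|f_{\xi j}|^2e^{-2\ph_\xi}\,dV\Big)^{1/2}.
\]
Let $\cB(U)$ be the space of families of holomorphic functions on $U$ with
$\|f\|_K<\infty$ for every compact $K\subset U$. The condition is local, so
$\cB$ is a sheaf.

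\begin{proposition}\label{acyclic}
For $\sigma\ge1$, every cocycle in $C^\sigma(\cU,\cB)$ is the coboundary of an
element of $C^{\sigma-1}(\cU,\cB)$.
\end{proposition}

\begin{proof}
Let $\cL^q(U)$ consist of the families of $(0,q)$-forms on $U$ such that the
forms and their $\db$-derivatives are locally square integrable and
$\|f\|_K+\|\db f\|_K<\infty$ for all compact $K\subset U$. The $\cL^q$ are
sheaves of $C^\infty$-modules, hence fine. The kernel of $\db$ on $\cL^0$ is
$\cB$.

Let $X\subset\Omega$ be open and Stein, let $q\ge1$, and let $f\in\cL^q(X)$ be
$\db$-closed. Take a compact exhaustion $(K_\nu)_{\nu\ge1}$ of $X$ and put
$K_0=\emptyset$. Choose $\chi$ as in Theorem~\ref{L2}, so large that
$e^{-\chi}\|f\|_{K_\nu}^2\le2^{-\nu}$ on $K_\nu\setminus K_{\nu-1}$. Then
$\int_X|f_{\xi j}|^2e^{-2\ph_\xi-\chi}dV\le1$ for all $\xi$ and $j$.
Theorem~\ref{L2} solves $\db u_{\xi j}=f_{\xi j}$ with the same bound. Hence
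$\|u\|_K^2\le\sup_Ke^\chi$, and $u\in\cL^{q-1}(X)$.

Stein open sets form a base of the topology, so $\cL^\bullet$ is a fine
resolution of $\cB$. The same argument then shows that $H^q(X,\cB)=0$ for every
$q\ge1$ and every Stein open set $X$. This applies to $\Omega$ and to all
$U_\alpha$. By Leray's theorem, $H^\sigma(\cU,\cB)=H^\sigma(\Omega,\cB)=0$.
\end{proof}

\section{Construction of a complex}

We need three classical facts. For the first two see \cite[Chapters 6 and 7]{H},
and for the third see \cite[Corollary~26.22]{MV}.
\begin{enumerate}
\item[(F1)] (Oka) The sheaf of relations among finitely many sections of $\cO^s$
is locally finitely generated.
\item[(F2)] (Cartan) Let $\cS\subset\cO^r$ be locally finitely generated on
$\Omega$. Over any compact set, finitely many global sections generate all
stalks of $\cS$. For open $U$, the space $\Gamma(U,\cS)$ is closed in $H(U)^r$.
If $U$ is Stein and $g_1,\dots,g_s\in\Gamma(U,\cS)$ generate all stalks over
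$U$, they generate $\Gamma(U,\cS)$ as an $H(U)$-module.
\item[(F3)] Under a continuous linear surjection of Fr\'echet spaces, every
compact set is the image of a compact set.
\end{enumerate}

Embed $\cO^r$ in $\cO^{r+1}$ by appending a zero, and let $\cE=\bigcup_r\cO^r$.
Call a matrix $P=(P_{ij})_{i,j\in\N}$ over $H(\Omega)$ \emph{summable} if each
column has only finitely many nonzero entries and
$\sum_{i,j}\sup_K|P_{ij}|<\infty$ for all compact $K\subset\Omega$. Such a
matrix maps $\cE$ to $\cE$.

\begin{lemma}\label{matrices}
There are summable matrices $P_0,P_1,\dots$ such that, with $\cR_0=\cF$ and
$\cR_{k+1}=\ker(P_k:\cE\to\cE)$, the following hold for all $k\ge0$.
\begin{enumerate}
\item[a)] The columns of $P_k$ are sections of $\cR_k$. In particular
$P_kP_{k+1}=0$.
\item[b)] For each $r\ge p$ and each compact $K\subset\Omega$, some finite set
of columns of $P_k$ generates $\cR_k\cap\cO^r$ at every point of $K$ and
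consists of sections of that sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\cR_k$ has been defined, and let $r\ge p$. The sheaf $\cR_k\cap\cO^r$
is $\cF$ if $k=0$. Otherwise it is the sheaf of relations among the first $r$
columns of $P_{k-1}$. In both cases it is locally finitely generated. Let
$(K_\nu)$ be a compact exhaustion of $\Omega$. For each pair $(r,\nu)$ choose
finitely many global sections of $\cR_k\cap\cO^r$ that generate it over
$K_\nu$. List all these sections as the columns of a matrix $P$. Multiply the
$j$-th column by a positive constant so that
$\sum_i\sup_{K_j}|P_{ij}|\le2^{-j}$. The result is $P_k$.
\end{proof}

A summable matrix $P$ also acts on $\cB$, by
$(Pf)_{\xi i}=\sum_jP_{ij}f_{\xi j}$. Indeed, for fixed $\xi$ the weight
$\ph_\xi$ is locally bounded, so the mean value inequality bounds the $f_{\xi j}$
locally, uniformly in $j$. The series therefore converges absolutely and locally
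uniformly, and Minkowski's inequality gives
$\|Pf\|_K\le\|f\|_K\sum_{i,j}\sup_K|P_{ij}|$. Write $f_\xi=(f_{\xi j})_j$. For
$f\in\cB(U)$ we have
\begin{equation}\label{complex}
P_kP_{k+1}f=0,\qquad (P_0f)_\xi\in\Gamma(U,\cF)\quad\text{for every }\xi.
\end{equation}
The first identity follows from a) by rearranging an absolutely convergent
double series. The second statement follows from a) because $\Gamma(U,\cF)$ is
closed.

Division will take place in a smaller space. For a nonempty relatively compact
open set $U$, let $\cA(U)$ consist of the families $a=(a_\xi)_{\xi\in\Xi}$ such
that, for some $r$,
\[
\{e^{-\inf_U\ph_\xi}\,a_\xi:\xi\in\Xi\}\quad\text{is a bounded subset of }H(U)^r.
\]
Since $\ph_\xi\ge\inf_U\ph_\xi$ on $U$, we have $\cA(U)\subset\cB(U)$. Since the
infimum can only increase when $U$ shrinks, $\cA$ is stable under restriction.
So the cochains with entries in $\cA$ form a subcomplex $C^\bullet(\cU,\cA)$ of
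$C^\bullet(\cU,\cB)$. We say that $a$ has \emph{values in $\cR_k$} if every
$a_\xi$ is a section of $\cR_k$.

\begin{lemma}\label{divide}
Let $U$ be a relatively compact Stein open set. If $c\in\cA(U)$ has values in
$\cR_k$, then $c=P_ka$ for some $a\in\cA(U)$.
\end{lemma}

\begin{proof}
Choose $r\ge p$ for $c$ as in the definition of $\cA(U)$. Let $j_1,\dots,j_s$
index the columns given by Lemma~\ref{matrices}\,b) for $K=\overline U$. By (F2)
these columns define a continuous surjection
$H(U)^s\to\Gamma(U,\cR_k\cap\cO^r)$ of Fr\'echet spaces. The sections
$e^{-\inf_U\ph_\xi}c_\xi$ form a relatively compact set by Montel's theorem. By
(F3) they have preimages in one compact subset of $H(U)^s$. To obtain $a_\xi$,
multiply the preimage by $e^{\inf_U\ph_\xi}$, put its entries in positions
$j_1,\dots,j_s$, and put zeros elsewhere.
\end{proof}

\section{Theorem B with bounds for locally finitely generated subsheaves of $\cO^p$}

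\begin{proposition}\label{chase}
Let $\sigma\ge1$ and $k\ge0$. Every cocycle $c\in C^\sigma(\cU,\cA)$ with values
in $\cR_k$ has the form $c=\delta P_kb$ with $b\in C^{\sigma-1}(\cU,\cB)$.
\end{proposition}

\begin{proof}
We use descending induction on $\sigma$, for all $k$ at once. For $\sigma>M$
every alternating cochain is zero.

Assume the assertion for $\sigma+1$. Order $I$, apply Lemma~\ref{divide} on
$U_\alpha$ for each increasing $\alpha$, and extend by antisymmetry. This gives
$c=P_ka$ with $a\in C^\sigma(\cU,\cA)$. Since $P_k\delta a=\delta c=0$, the
cocycle $\delta a\in C^{\sigma+1}(\cU,\cA)$ has values in $\cR_{k+1}$. By
induction, $\delta a=\delta P_{k+1}b'$ with $b'\in C^\sigma(\cU,\cB)$. Thus
$a-P_{k+1}b'$ is a cocycle in $C^\sigma(\cU,\cB)$. By
Proposition~\ref{acyclic} it equals $\delta b$ for some
$b\in C^{\sigma-1}(\cU,\cB)$. Now \eqref{complex} gives
\[
\delta P_kb=P_ka-P_kP_{k+1}b'=c.\qedhere
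\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Xi$ be the set of all pairs $\xi=(\ph_\xi,c_\xi)$ that consist of a
plurisubharmonic function $\ph_\xi\ge0$ and a cochain $c_\xi$ satisfying
\eqref{data} for that function. Since the $W_\alpha$ are bounded, the family
$(c_\xi)_\xi$ is a cocycle in $C^\sigma(\cU,\cA)$ with values in $\cR_0=\cF$. By
Proposition~\ref{chase} it equals $\delta P_0b$ with
$b\in C^{\sigma-1}(\cU,\cB)$. Put $c'_\xi=(P_0b)_\xi$. This cochain has values
in $\cF$ by \eqref{complex}, and $\delta c'_\xi=c_\xi$. The estimate holds for
all $\xi$ with $C_{\beta,K}=p\,\|P_0b_\beta\|_K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schmitt}]
Apply Theorem~\ref{main} to the bounded sets
$W_\alpha=\{s:\sup_n|s|_{\alpha,n}\le1\}$. If the right side of \eqref{sum} is
zero, then $c=0$. Otherwise scale $c$ so that it equals $1$. Each summand is
then at most $1$, which is \eqref{data}. Let $c'$ be the resulting solution.

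The function $e^{-\sup_{U_\beta}\ph}c'_\beta$ has $L^2(K)$ norm at most
$C_{\beta,K}^{1/2}$ for every compact $K\subset U_\beta$. So it lies in a fixed
bounded subset of $\Gamma(U_\beta,\cF)$. Hence there is $A_\beta\ge1$,
independent of $\gamma$, $\ph$ and $c$, with
\[
|c'_\beta|_{\beta,m}\le A_\beta\,e^{\sup_{U_\beta}\ph}
\le A_\beta\,e^{\gamma\inf_{U_\beta}\ph}.
\]
The second inequality holds because $U_\beta$ is contained in some $U_i$. Choose
$\eps_\beta>0$ with $\sum_\beta\eps_\beta\le1$ and put
$D_\beta=\eps_\beta/A_\beta$.
\end{proof}

\begin{remark}
The version for $\sigma=1$ in \cite[Satz~1.2]{S} has a second fixed weight
$\psi\ge0$ and a plurisubharmonic loss $\chi$ in place of the $D_i$. To obtain
it, apply Theorem~\ref{schmitt} with the sup norms of a compact exhaustion of
$U_\alpha$, multiplied by $\sup_{U_\alpha}e^{-\psi}$ when $\alpha\in I^2$. On
$U_i$, start the exhaustion with the prescribed compact set. Then choose $\chi$
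plurisubharmonic with $e^{-\chi}\le D_i$ on each $U_i$. This is possible because
$\cU$ is locally finite.
\end{remark}

\section{An extension theorem for holomorphic functions}

When the weights are the multiples of one function, the multiple can be stored
as the exponent of an extra variable. This use of Hartogs domains is classical;
compare \cite{B}.

\begin{proof}[Proof of Theorem \ref{ext}]
The domain $X=\{(z,w)\in\C^N\times\C:|w|<e^{-\ph_2(z)}\}$ is pseudoconvex, and
$Y=X\cap(V\times\C)$ is a closed submanifold of it. So restriction
$H(X)\to H(Y)$ is surjective \cite[Theorem~7.4.8]{H}.

For $(f,t)$ as in the theorem let $k=\lceil t\rceil$. On $Y$ we have
\[
|f(z)w^k|\le e^{\ph_1(z)+(t-k)\ph_2(z)}\le e^{\ph_1(z)+|\ph_2(z)|}.
\]
So the functions $f(z)w^k$, for all pairs $(f,t)$, form a bounded subset of
$H(Y)$. By Montel's theorem and (F3) they have extensions $G$ that lie in one
compact subset of $H(X)$. Let $F(z)$ be the coefficient of $w^k$ in the Taylor
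series of $G(z,\cdot)$ at $0$. Then $F$ is entire and $F=f$ on $V$.

The set $\{(z,w):z\in K,\ |w|=e^{-\ph_2(z)-\eps}\}$ is compact in $X$, so all
the functions $G$ are bounded on it by one constant $C$. Cauchy's inequality
gives $|F|\le Ce^{k(\ph_2+\eps)}$ on $K$. Since $0\le k-t<1$, the theorem
follows.
\end{proof}

\section{Existence of a linear tame extension operator}

Let $V\subset\C^N$ be a closed submanifold and $\psi$ a continuous
plurisubharmonic exhaustion of $\C^N$. Grade $H(\C^N)$ and $H(V)$ by the suprema
over $K_n=\overline{\{\psi<n\}}$ and $K_n\cap V$. The gradings of
Theorem~\ref{alg} correspond to $\psi=\log^+|z|$. The next two statements are
\cite[Satz~9.2 and Korollar~9.3]{S}.

\begin{theorem}
Every linear tame operator $T:\Lambda_\infty(t_k)\to H(V)$ has the form $T=RL$
with $L:\Lambda_\infty(t_k)\to H(\C^N)$ linear tame.
\end{theorem}

\begin{proof}
The images $f_k$ of the unit vectors satisfy $\|f_k\|_n\le C_ne^{(an+b)t_k}$.
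Put $\psi^+=\max(\psi,0)$ and $n(z)=\lfloor\psi^+(z)\rfloor+1$, so that
$z\in K_{n(z)}$. Then $\log|f_k|\le\ph_1+t_k\ph_2$ on $V$, where
\[
\ph_1(z)=\log C_{n(z)},\qquad\ph_2=a(\psi^++1)+b.
\]
Theorem~\ref{ext} with $\eps=1$ gives entire extensions $F_k$ with
$\|F_k\|_n\le C'_ne^{(an+a+b+1)t_k}$. Put $Lx=\sum_kx_kF_k$. Then
$\|Lx\|_n\le C'_n\|x\|_{an+a+b+1}$ and $RL=T$.
\end{proof}

\begin{corollary}\label{operator}
If there is a linear tame isomorphism $T:\Lambda_\infty(t_k)\to H(V)$, then
$LT^{-1}$ is a linear tame right inverse of $R$.
\end{corollary}

\section{Convexity of plurisubharmonic functions and algebraicity}

It remains to complete Theorem~\ref{alg}. We claim no novelty for this section.
Testing convexity inequalities against Sadullaev's criterion is the approach of
\cite{A} and \cite{S}, and finite projections are a standard tool for algebraic
varieties. We quote two results of pluripotential theory.

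The Siciak--Zakharyuta theorem \cite[Theorem~5.1.7]{K} says that $S(z,K)$ is the
supremum of $\log|Q(z)|/\deg Q$ over the nonconstant polynomials $Q$ with
$|Q|\le1$ on $K$. In particular $S(\cdot,K)$ is lower semicontinuous, so 3) is
equivalent to the essential boundedness required in \cite{S}.

Sadullaev's criterion \cite[Theorem~2.2]{Sad} says, for a compact $K\subset V$
that is not pluripolar in $V$, that $S(\cdot,K)$ is locally bounded on $V$ if
and only if $V$ lies in an algebraic set of dimension $d$.

\begin{proof}[Proof of Theorem \ref{alg}]
5)$\Rightarrow$1) is Corollary~\ref{operator}, which allows any exponent
sequence.

1)$\Rightarrow$2). The right inverse $E$ identifies $H(V)$ linear tamely with a
closed subspace of $H(\C^N)$. That subspace is nuclear, and its norms satisfy
the required inequality by Hadamard's three circles theorem. The $n$-th quotient
seminorm of $f$ lies between $\|f\|_n$ and $\|Ef\|_n$.

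2)$\Rightarrow$3). Iterating the inequality in 2) gives
$|x|_n\le C_{n,l}|x|_1^{1-\theta}|x|_l^\theta$ for $n<l$, where
$\theta=(n-1)/(l-1)$. Let $a,b$ be constants for the isomorphism and its
inverse. For $l>an+b$ we obtain
\[
\|f\|_n\le C\,\|f\|_{a+b}^{1-\theta}\,\|f\|_{al+b}^\theta,
\qquad\theta=\frac{an+b-1}{l-1}.
\]
Applying this to the powers of $f$ and taking roots shows that we may take
$C=1$. Let $Q$ be a polynomial with $|Q|\le1$ on $K=V\cap\{|z|\le e^{a+b}\}$.
Since $\|Q\|_{al+b}\le C_Qe^{(al+b)\deg Q}$, letting $l\to\infty$ gives
$\log\|Q\|_n\le a(an+b)\deg Q$. So $S(\cdot,K)$ is locally bounded on $V$.

3)$\Rightarrow$8). Enlarging $K$ decreases $S(\cdot,K)$, so we may assume that
$K$ has interior points in $V$. By Sadullaev's criterion, $V$ lies in an
algebraic set of dimension $d$. Being closed and connected, $V$ is an
irreducible component of that set.

For the next two implications let $V$ be algebraic. Noether normalization gives
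a linear map $\pi:\C^N\to\C^d$ and an integer $b\ge0$ such that $\pi|_V$ is a
finite surjective morphism and
\begin{equation}\label{proj}
|\pi z|\le|z|\le e^b\max(1,|\pi z|)\qquad(z\in V).
\end{equation}
We may take $b\geq 1$ so large that the second inequality is strict.

8)$\Rightarrow$4). The maximum of $u$ over the fibres of $\pi|_V$ is
plurisubharmonic off the branch locus. It is locally bounded above, so it
extends plurisubharmonically to $\C^d$. Removing a nowhere dense analytic subset
does not change the supremum of a plurisubharmonic function over an open set.
Hence $h(r)=\sup\{u(z):z\in V,\ |\pi z|<e^r\}$ is convex. By \eqref{proj},
$m_u(r)\le h(r)\le m_u(r+b)$ for $r\ge0$. This gives 4) with $a=1$.

8)$\Rightarrow$5). Since $V$ is smooth, its coordinate ring is finite and flat
over $\C[w_1,\dots,w_d]$, hence projective. By the Quillen--Suslin theorem
(finitely generated projective modules over a polynomial ring over a field are
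free; see \cite{Lam}) it has a basis $p_1,\dots,p_s$. Finite direct images
commute with analytification, so
\[
H(\C^d)^s\to H(V),\qquad(g_j)\mapsto f=\sum_jp_j\cdot(g_j\circ\pi)
\]
is bijective. It is tame by \eqref{proj}.

For $w$ off the branch locus, with fibre $\{z_1,\dots,z_s\}$, put
$\Delta(w)=\det(p_j(z_l))^2$. This is the discriminant of the basis, a nonzero
polynomial in $w$. Cramer's rule, \eqref{proj} and continuity give
$\|\Delta g_j\|_n\le C_n\|f\|_{n+b}$. Choose a direction in which the leading
form of $\Delta$ does not vanish. Jensen's formula on lines in that direction
gives $|g(w)|\le C\sup_{|v|\le1}|(\Delta g)(w+v)|$ for all entire $g$. Hence
$\|g_j\|_n\le C'_n\|f\|_{n+b+1}$, and the inverse map is tame.

Taylor coefficients identify $H(\C^d)^s$ tamely with $\Lambda_\infty(t_k)$,
where the $t_k$ are the degrees of the monomials, each monomial counted $s$
times. For large $k$ the ratio $t_k/k^{1/d}$ stays between two positive
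constants. This proves 5). The case $s=1$ of the same identification proves
5)$\Leftrightarrow$6).

4)$\Rightarrow$3). Let $K=V\cap\{|z|\le e^b\}$, with $b$ now from 4), and let
$u$ be a competitor in the definition of $S(\cdot,K)$. Apply 4) with $r_1=l>r$,
$r_2=0$ and $\theta=r/l$. Since $m_u(b)\le0$, we get
$m_u(r)\le(r/l)(al+b+C_u+\log2)$. Letting $l\to\infty$ gives $m_u(r)\le ar$.

5)$\Leftrightarrow$7). Since $\sum_ke^{-k^{1/d}}<\infty$, the estimates in 7)
say exactly that $x\mapsto\sum x_kf_k$ is a linear tame isomorphism of
$\Lambda_\infty(k^{1/d})$ onto $H(V)$.
\end{proof}

\end{document}
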